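\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\scrit}{s_{\textup{crit}}}

\begin{document}

\title[SNLS on $\T^d$ without decoupling or truncation]
{Stochastic nonlinear Schr\"odinger equations on tori without decoupling or truncation}
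\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Cheung and Mosincat on the stochastic nonlinear Schr\"odinger equation (SNLS) on $\T^d$ with additive or multiplicative noise. These assert local well-posedness at every non-negative subcritical regularity, and global well-posedness for the one-dimensional cubic and the defocusing energy-subcritical equations. The nonlinear estimate is derived from the divisor bound instead of $\ell^2$-decoupling, and the multiplicative problem is solved by stopping the Picard iterates instead of truncating the equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic nonlinear Schr\"odinger equations}
Let $d$ and $k$ be positive integers and let $\T^d=\R^d/\Z^d$. This paper is concerned with the initial value problem
\begin{equation}\label{SNLS}
\begin{cases}
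i\partial_t u-\Delta u\pm|u|^{2k}u=F(u,\phi\xi),\\
u|_{t=0}=u_0\in H^s(\T^d),
\end{cases}
\end{equation}
in which $\xi$ is a space-time white noise and $\phi$ is a linear operator that regularizes it in space. The forcing is either \emph{additive}, $F=\phi\xi$, or \emph{multiplicative}, $F=u\cdot\phi\xi$ in the It\^o sense. With $S(t)=e^{-it\Delta}$ and $\N(u)=|u|^{2k}u$, the equation is read in the integral form
\begin{equation}\label{mild}
u=\Lambda u:=S(t)u_0\pm iD(u)-i\Psi,\qquad D(u)(t):=\int_0^tS(t-t')\N(u)(t')\,dt',
\end{equation}
where $\Psi$ is the stochastic convolution \eqref{Psi}. The scaling-critical regularity is $\scrit=\frac d2-\frac1k$.

The well-posedness theory on $\R^d$ goes back to de Bouard and Debussche \cite{dBD99,dBD03}; see \cite{SvW} for recent progress. On $\T^d$, Cheung and Mosincat \cite{CM} solved \eqref{SNLS} locally for all $s>\scrit$ with $s\ge0$, and globally in the cases listed in Theorem~\ref{gwp:add} below. Li, Okamoto and Tao \cite{LOT} later treated the energy-critical additive problem on $\T^3$. We know of no other proof that covers the range of \cite{CM}.

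The argument of \cite{CM} takes place in Bourgain's spaces \cite{B93}, whose norms are
\[
\|u\|_{X^{s,b}}:=\|S(-t)u(t)\|_{H^b(\R;H^s)}
\sim\big\|\jb{n}^s\jb{\lambda-4\pi^2|n|^2}^b\,\widehat u(\lambda,n)\big\|_{L^2_\lambda\ell^2_n}.
\]
Its nonlinear estimate rests on the decoupling theorem of Bourgain and Demeter \cite{BD}. For multiplicative noise, the nonlinearity is multiplied by a cut-off function of $\|u\|_{X^{s,b}([0,t])}$, as in \cite{dBD07}, and a delicate lemma is needed to show that this operation is Lipschitz on $X^{s,b}$. The global theory uses Galerkin equations, high moments of the mass and energy, and an a priori bound on the $X^{s,b}$-norm.

Our aim is to prove the same theorems with none of these tools. Beyond standard inequalities, we use only the divisor bound and basic It\^o calculus. There are three points.

First, the only dispersive input is an $L^2$-bound for a product of $k+1$ functions (Lemma~\ref{product}). It follows from one application of the Cauchy--Schwarz inequality and a count of lattice points on an ellipse, and it comes directly with a time exponent below $\frac12$.

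Second, we measure time regularity by a double integral over $[0,T]^2$. This norm is continuous in $T$ and depends only on the past, so it can be stopped. The It\^o isometry and Doob's inequality then bound $\Psi$ at once.

Third, we run the Picard iteration for \eqref{mild} itself and stop when the $m$-th difference reaches $2^{-m}$. Almost surely only finitely many of these stops take effect, and with probability at least $\frac12$ none does. The first fact gives local existence. The second gives global existence as soon as the first moment of the mass or energy is bounded.

\subsection{Main results}
Fix a probability space with a filtration $\{\A_t\}_{t\ge0}$ satisfying the usual conditions. Let $e_n(x)=e^{2\pi in\cdot x}$ and $W=\sum_{n\in\Z^d}\beta_ne_n$, where the real and imaginary parts of the $\beta_n$ are independent standard $\A_t$-Brownian motions. In the additive and the multiplicative case respectively,
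\begin{equation}\label{Psi}
\Psi(t)=\int_0^tS(t-t')\phi\,dW(t'),\qquad
\Psi(t)=\int_0^tS(t-t')u(t')\phi\,dW(t').
\end{equation}
For a Banach space $B$, we write $\phi\in\mathcal L^2(L^2;B)$ if $\sum_n\|\phi e_n\|_B^2<\infty$.

In the theorems, $b<\frac12$ is any number sufficiently close to $\frac12$, depending on $d,k,s$. The space $X^{s,b}([0,T])$ consists of the restrictions of elements of $X^{s,b}$ and carries the quotient norm. If $T$ is a bounded stopping time, a \emph{solution on $[0,T]$} is a process $u$ such that $u(\cdot\wedge T)$ is adapted and, almost surely,
\[
u\in C([0,T];H^s)\cap X^{s,b}([0,T])
\]
and \eqref{mild} holds on $[0,T]$. \emph{Uniqueness} means that any two solutions with the same datum agree almost surely on their common interval. A \emph{global solution} is a process on $[0,\infty)$ that is a solution on every bounded interval.

The four statements below are Theorems 1.1, 1.5, 1.6 and 1.8 of \cite{CM}.

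\begin{theorem}[Additive noise, local theory]\label{lwp:add}
Suppose that $s\ge0$, $s>\scrit$ and $\phi\in\mathcal L^2(L^2;H^s)$. For every $u_0\in H^s(\T^d)$, the additive SNLS has a unique solution on $[0,T]$, where $T$ is an almost surely positive stopping time determined by $\|u_0\|_{H^s}$ and the path of $\Psi$.
\end{theorem}

The sign $+$ in \eqref{SNLS} is the \emph{defocusing} one. The equation is \emph{energy-subcritical} when $\scrit<1$, that is, when $d\le2$ or $(d,k)=(3,1)$.

\begin{theorem}[Additive noise, global theory]\label{gwp:add}
The solution in Theorem~\ref{lwp:add} extends to a unique global solution if either
\begin{enumerate}
\item[\textup{(i)}] $d=k=1$ and $s\ge0$, with either sign; or
\item[\textup{(ii)}] the equation is defocusing and energy-subcritical, and $s\ge1$.
\end{enumerate}
\end{theorem}

Multiplicative noise has to act on $H^s$ by multiplication. The hypothesis that ensures this is expressed with the Fourier--Lebesgue norm $\|f\|_{\F L^{s,r}}=\|\jb n^s\widehat f(n)\|_{\ell^r}$.

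\begin{theorem}[Multiplicative noise, local theory]\label{lwp:mult}
Suppose that $s\ge0$, $s>\scrit$ and $\phi\in\mathcal L^2(L^2;H^s)$. When $s\le\frac d2$, suppose also that $\phi\in\mathcal L^2(L^2;\F L^{s,r})$, for some $1\le r<\frac d{d-s}$ if $s>0$ and for $r=1$ if $s=0$. For every $u_0\in H^s(\T^d)$, the multiplicative SNLS has a unique solution on $[0,T]$, for an almost surely positive stopping time $T$, and
\begin{equation}\label{class}
u\in L^2\big(\Omega;C([0,T];H^s)\cap X^{s,b}([0,T])\big).
\end{equation}
\end{theorem}

\begin{theorem}[Multiplicative noise, global theory]\label{gwp:mult}
In cases \textup{(i)} and \textup{(ii)} of Theorem~\ref{gwp:add}, the solution in Theorem~\ref{lwp:mult} extends to a unique global solution.
\end{theorem}

\begin{remark}
The global arguments of \cite{CM} are written out for $s=0$ and $s=1$. Ours treats all the stated values of $s$ together. On the other hand, our lattice count does not apply to irrational tori, which are the subject of \cite[Remark~1.3]{CM}. There Lemma~\ref{product}, the only step that depends on the periods, would have to be deduced from \cite{BD}.
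\end{remark}

\begin{remark}
Lattice point counting for periodic NLS is due to Bourgain \cite{B93}. The closest antecedent of Lemma~\ref{product} is the work of Kishimoto \cite{K}, who showed that the divisor bound gives a $(2k+2)$-linear estimate on the level sets of the resonance function for all $s>\scrit$ when $dk\ge2$. Lemma~\ref{lattice}, which uses an observation of Jarn\'ik \cite{J}, and the reduction to the two quadratic forms in \eqref{forms} can be found in \cite[Section~2]{K}. The passage through an $L^2$-product estimate is also standard; see \cite[Section~4]{GOW}. Counting at that level means that only definite forms occur, and it removes the almost orthogonality argument and the comparisons of frequencies in \cite{CM,K}.
\end{remark}

\begin{remark}
The computation in Lemma~\ref{stoch} is that of Flandoli and G\c{a}tarek \cite{FG}. Taking a limit of approximate solutions up to a limit of stopping times is an idea from stochastic fluid mechanics \cite{MR,GZ}. In \cite{GZ} it is applied to Galerkin approximations, and positivity of the limiting time needs a separate estimate; for Picard iterates it follows from the geometric decay. Iterating a local construction that succeeds with probability $\frac12$ is a known device, used for example in \cite{St}. The use of It\^o's formula for the mass and energy follows \cite{dBD99,dBD03,CM}.
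\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sect:Xsb} contains the deterministic estimates and Section~\ref{sect:stoch} the stochastic ones. The local theorems are proved in Section~\ref{sect:LWP} and the global theorems in Section~\ref{sect:GWP}.

\subsection*{Notations}
We set $\jb x=(1+|x|^2)^{1/2}$, $x\wedge y=\min\{x,y\}$ and $\inf\emptyset=\infty$. The projection onto the frequencies $|n|\le N$ is $P_N$. Expectation and probability conditional on $\A_0$ are denoted by $\EE_0$ and $\PP_0$. The constants implied by $\les$ and $\sim$ are deterministic and depend only on $d$, $k$, $\phi$ and the exponents involved.

\section{Fourier restriction norm method}\label{sect:Xsb}

For the rest of the paper we fix an auxiliary regularity $\sigma$ with
\[
0\le\sigma\le s,\qquad \sigma>\scrit.
\]
It will be $s$ in the local theorems, and $0$ or $1$ in the global ones.

We recall two classical facts. For $\nu\in\{1,3\}$ and an integer $m\ge1$, the number of integer solutions of $x^2+\nu y^2=m$ is at most six times the number of divisors of $m$, by unique factorization in $\Z[i]$ and $\Z[e^{2\pi i/3}]$. The number of divisors is $O(m^\eta)$ for every $\eta>0$. See \cite[Chapters XII, XV, XVI and XVIII]{HW}.

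\begin{lemma}[Lattice points on an ellipse]\label{lattice}
Let $\nu\in\{1,3\}$ and $\gamma>0$. A square of side $N\ge1$ contains $O(N^\gamma)$ integer solutions of $x^2+\nu y^2=m$, uniformly in $m$ and in the position of the square.
\end{lemma}

\begin{proof}
Suppose that it contains three. The corresponding points $(x,\sqrt\nu\,y)$ form a triangle with sides $O(N)$, area at least $\frac12$, and circumradius $\sqrt m$. The circumradius is the product of the sides divided by four times the area, so $m\les N^6$. Now apply the facts above with $\eta=\gamma/6$.
\end{proof}

\begin{lemma}[Product estimate]\label{product}
There is $a\in(0,\frac12)$ such that
\[
\|w_0w_1\cdots w_k\|_{L^2(\R\times\T^d)}\les\|w_0\|_{X^{0,a}}\prod_{j=1}^k\|w_j\|_{X^{\sigma,a}}.
\]
In particular, $X^{\sigma,a}\subset L^{2k+2}(\R\times\T^d)$.
\end{lemma}

\begin{proof}
Choose $0<\gamma<\min\{\frac12,\frac23(\sigma-\scrit)\}$ and let $2a=1-\frac\gamma{k+1}$. The Fourier transform of the product is a convolution. By the Cauchy--Schwarz inequality and Plancherel's theorem, it suffices to bound
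\[
\sum_{n_0+\dots+n_k=n}\ \prod_{j=1}^k\jb{n_j}^{-2\sigma}
\int_{\lambda_0+\dots+\lambda_k=\lambda}\ \prod_{j=0}^k\jb{\lambda_j-4\pi^2|n_j|^2}^{-2a}
\]
uniformly in $(\lambda,n)$. We apply $k$ times the elementary inequality
$\jb\cdot^{\alpha-1}*\jb\cdot^{\beta-1}\les\jb\cdot^{\alpha+\beta-1}$, valid for $\alpha,\beta>0$ with $\alpha+\beta<1$. With $\mu=\lambda/(4\pi^2)$, it remains to show that
\begin{equation}\label{sum}
\sum_{n_1,\dots,n_k}\jb{\mu-Q}^{\gamma-1}\prod_{j=1}^k\jb{n_j}^{-2\sigma}\les1,
\qquad Q:=\Big|n-\sum_{j=1}^kn_j\Big|^2+\sum_{j=1}^k|n_j|^2.
\end{equation}

\smallskip\noindent
\textbf{Case 1:} $d=k=1$. Factor $Q-\mu=2(n_1-z_1)(n_1-z_2)$ over $\mathbb C$. Then $\jb{\mu-Q}\gtrsim\min_{l}\jb{n_1-\operatorname{Re}z_l}^2$, and \eqref{sum} follows because $\sigma\ge0$ and $2(1-\gamma)>1$.

\smallskip\noindent
\textbf{Case 2:} $dk\ge2$. By symmetry we may assume that $|n_1|\ge\dots\ge|n_k|$. Consider the part of the sum where $N\le\jb{n_1}<2N$, for a dyadic $N\ge1$. We single out two integer variables $x,y\in[-2N,2N]$: the first two coordinates of $n_1$ if $d\ge2$, and $n_1,n_2$ if $d=1$. When the other variables are frozen, completing the square gives
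\begin{equation}\label{forms}
\begin{aligned}
2Q&=(2x-p_1)^2+(2y-p_2)^2+c&&\text{if }d\ge2,\\
6Q&=(3x+3y-2p)^2+3(x-y)^2+c&&\text{if }d=1,
\end{aligned}
\end{equation}
with integers $p_1,p_2,p,c$ independent of $x,y$. By Lemma~\ref{lattice}, $Q$ takes each value $O(N^\gamma)$ times. It takes $O(N^2)$ values, all of them integers. Hence
\begin{equation}\label{xy}
\sum_{x,y}\jb{\mu-Q}^{\gamma-1}\les N^\gamma\sum_{1\le l\les N^2}l^{\gamma-1}\les N^{3\gamma}.
\end{equation}
The ordering shows that $\prod_j\jb{n_j}^{2/k}$ is at most $\jb{n_1}^2$, and at most $\jb{n_1}\jb{n_2}$ when $k\ge2$. Since $2\scrit=d-\frac2k$, we obtain
\[
\prod_{j=1}^k\jb{n_j}^{-2\sigma}\le N^{-2(\sigma-\scrit)}\times
\begin{cases}
N^{2-d}\prod_{j\ge2}\jb{n_j}^{-d}&\text{if }d\ge2,\\
\prod_{j\ge3}\jb{n_j}^{-1}&\text{if }d=1.
\end{cases}
\]
The last factor does not involve $x,y$. Its sum over the frozen variables, which all have size at most $2N$, is $O((\log2N)^k)$. In view of \eqref{xy}, the sum in \eqref{sum} is
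\[
\les\sum_{N\text{ dyadic}}N^{3\gamma-2(\sigma-\scrit)}(\log2N)^k<\infty.\qedhere
\]
\end{proof}

\begin{lemma}[Multilinear estimate]\label{multilin}
For $\rho\ge\sigma$,
\[
\|u_1\overline{u_2}\cdots\overline{u_{2k}}u_{2k+1}\|_{X^{\rho,-a}}
\les\sum_{j=1}^{2k+1}\|u_j\|_{X^{\rho,a}}\prod_{l\ne j}\|u_l\|_{X^{\sigma,a}}.
\]
\end{lemma}

\begin{proof}
We pair $\jb\nabla^\rho(u_1\overline{u_2}\cdots u_{2k+1})$ with $w\in X^{0,a}$. By density and the embedding into $L^{2k+2}$, we may assume that all space-time Fourier transforms have compact support. The norms depend only on their moduli, so we may also assume that they are non-negative. As $\jb{n_1-n_2+\dots+n_{2k+1}}^\rho\les\sum_j\jb{n_j}^\rho$, the pairing is then
\[
\les\sum_j\int_{\R\times\T^d}|w|\,|\jb\nabla^\rho u_j|\prod_{l\ne j}|u_l|\,dx\,dt.
\]
Group $k$ of the factors $u_l$ with $w$ and the other $k$ with $\jb\nabla^\rho u_j$. The Cauchy--Schwarz inequality and Lemma~\ref{product} finish the proof.
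\end{proof}

Fix any $b\in(a,\frac12)$ and put $\theta=b-a$. For $u\in C([0,T];H^\rho)$ and $v(t)=S(-t)u(t)$, define
\[
\|u\|_{Z^\rho_T}^2:=\sup_{0\le t\le T}\|v(t)\|_{H^\rho}^2
+\int_0^T\!\!\int_0^T\frac{\|v(t)-v(t')\|_{H^\rho}^2}{|t-t'|^{1+2b}}\,dt\,dt'.
\]
The functions of finite norm form a Banach space $Z^\rho_T$, and $\|S(t)f\|_{Z^\rho_T}=\|f\|_{H^\rho}$. If $u\in Z_T^\rho$, then $t\mapsto\|u\|_{Z^\rho_t}$ is continuous and non-decreasing on $[0,T]$, and it starts from $\|u(0)\|_{H^\rho}$. It is adapted whenever $u$ is.

\begin{lemma}[Linear estimates]\label{linear}
\textup{(i)} For $T>0$ we have $Z^\rho_T=C([0,T];H^\rho)\cap X^{\rho,b}([0,T])$, and
\[
\|\one_{[0,T]}u\|_{X^{\rho,c}}\les\big(T^{b-c}+T^{1/2}\big)\|u\|_{Z^\rho_T},\qquad0<c\le b.
\]
\textup{(ii)} For $T\le1$ and $g\in X^{\rho,-a}\cap L^1(\R\times\T^d)$,
\[
\Big\|\int_0^tS(t-t')g(t')\,dt'\Big\|_{Z^\rho_T}\les\|g\|_{X^{\rho,-a}},
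\]
where the integral is taken in $H^{-d}\supset L^1(\T^d)$.
\end{lemma}

\begin{proof}
(i) By Plancherel's theorem,
\begin{equation}\label{gagliardo}
\|v\|_{H^c(\R;H^\rho)}^2\sim\int_\R\|v(t)\|_{H^\rho}^2\,dt+\iint_{\R^2}\frac{\|v(t)-v(t')\|_{H^\rho}^2}{|t-t'|^{1+2c}}\,dt\,dt'.
\end{equation}
Take $v=\one_{[0,T]}S(-t)u$ with $\|u\|_{Z^\rho_T}=1$. The first term is at most $T$. The square $[0,T]^2$ contributes at most $T^{2(b-c)}$ to the second, and its complement contributes $\les\int_0^T(t^{-2c}+(T-t)^{-2c})\,dt\les T^{1-2c}$. Since $2(b-c)\le1-2c\le1$, the estimate follows. For $c=b$ it gives one inclusion. The other follows by applying \eqref{gagliardo} to an extension of $S(-t)u$.

(ii) Let $v(t)=\int_0^tS(-t')g(t')\,dt'$ and $0<h\le1$. The difference $v(\cdot+h)-v$ is the convolution of $S(-t)g$ with $\one_{[-h,0]}$, whose Fourier transform $m_h$ satisfies $|m_h(\lambda)|\les\min\{h,\jb\lambda^{-1}\}$. If $\|g\|_{X^{\rho,-a}}=1$, it follows that
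\begin{align*}
\|v(\cdot+h)-v\|_{L^\infty(\R;H^\rho)}&\les\|\jb\lambda^am_h\|_{L^2}\les h^{\frac12-a},\\
\|v(\cdot+h)-v\|_{L^2(\R;H^\rho)}&\les\|\jb\lambda^am_h\|_{L^\infty}\les h^{1-a}.
\end{align*}
As $v(0)=0$, the first line gives continuity and bounds the supremum. By the second, the double integral is $\les\int_0^1h^{1-2a-2b}\,dh<\infty$.
\end{proof}

We shall follow the regularities $\sigma$ and $s$ together by means of the norm
\[
\|u\|_T:=\|u\|_{Z^\sigma_T}+\eps\|u\|_{Z^s_T},\qquad0\le\eps\le1.
\]
Let $T\le1$ and $u,v\in Z^s_T$. Then $\one_{[0,T]}u\in X^{\sigma,a}\subset L^{2k+2}$, so $\one_{[0,T]}\N(u)\in L^1$ and $D(u)$ is well defined. The difference $\N(u)-\N(v)$ is a sum of $2k+1$ products of the type in Lemma~\ref{multilin}, each with one entry $u-v$. We apply Lemma~\ref{linear}(ii), Lemma~\ref{multilin} and Lemma~\ref{linear}(i) with $c=a$, for both $\rho=\sigma$ and $\rho=s$. This shows that $D$ maps $Z^s_T$ to itself and that
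\begin{equation}\label{nonlin}
\|D(u)-D(v)\|_T\les T^\theta\big(\|u\|_T+\|v\|_T\big)^{2k}\|u-v\|_T.
\end{equation}
The constant does not depend on $\eps$, because each term in Lemma~\ref{multilin} has only one factor at regularity $\rho$.

\section{The stochastic convolution}\label{sect:stoch}

Write $\phi W=\sum_jg_jB_j$, where the real Brownian motions $B_j$ enumerate $\operatorname{Re}\beta_n$ and $\operatorname{Im}\beta_n$, and the $g_j$ enumerate $\phi e_n$ and $i\phi e_n$. Both convolutions in \eqref{Psi} have the form
\begin{equation}\label{PsiG}
\Psi(t)=S(t)\sum_j\int_0^tS(-t')G_j(t')\,dB_j(t'),
\end{equation}
with $G_j=G_j(u):=g_j$ for additive noise and $G_j=G_j(u):=g_ju$ for multiplicative noise.

\begin{lemma}\label{stoch}
Let the $G_j$ be progressively measurable, with $\int_0^1\sum_j\|G_j\|_{H^\rho}^2\,dt<\infty$ almost surely. Then the process \eqref{PsiG} is adapted and its paths lie in $Z^\rho_1$ almost surely. For every stopping time $T\le1$,
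\[
\EE_0\|\Psi\|_{Z^\rho_T}^2\les\EE_0\int_0^T\sum_j\|G_j(t)\|_{H^\rho}^2\,dt.
\]
\end{lemma}

\begin{proof}
Put $q(t)=\EE\sum_j\|G_j(t)\|_{H^\rho}^2$, and suppose first that $\int_0^1q<\infty$. Then $v=S(-t)\Psi$ is a continuous $H^\rho$-valued martingale, and $\EE\|v(t+h)-v(t)\|_{H^\rho}^2=\int_t^{t+h}q$ by the It\^o isometry. Doob's inequality and Fubini's theorem give
\begin{align*}
\EE\|\Psi\|_{Z^\rho_1}^2
&\le4\int_0^1q+2\int_0^1h^{-1-2b}\int_0^{1-h}\!\!\int_t^{t+h}q(t')\,dt'\,dt\,dh\\
&\le\Big(4+\frac2{1-2b}\Big)\int_0^1q.
\end{align*}
In general, apply this to $\one_A\one_{[0,T]}G_j$ with $A\in\A_0$. On $A$ this does not change $\Psi|_{[0,T]}$, so the conditional estimate follows. Finally, let $T\le1$ stop the integral $\int_0^t\sum_j\|G_j\|_{H^\rho}^2$ at level $L$. Almost surely $T=1$ for large $L$, and hence $\Psi\in Z^\rho_1$.
\end{proof}

For multiplicative noise we also need a product inequality. For $\rho=s\le\frac d2$ it is \cite[Lemma~3.5]{CM}, and the same short argument covers the range we need.

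\begin{lemma}\label{multiplier}
Let $s$ and $r$ be as in Theorem~\ref{lwp:mult}, with $r=2$ if $s>\frac d2$. For $0\le\rho\le s$,
\[
\|g\|_{L^\infty}\les\|g\|_{\F L^{s,r}},\qquad
\|gf\|_{H^\rho}\les\|g\|_{\F L^{s,r}}\|f\|_{H^\rho}.
\]
\end{lemma}

\begin{proof}
In every case $1\le r\le2$ and $\jb n^{-s}\in\ell^{r'}$, so $\|g\|_{L^\infty}\le\|\widehat g\|_{\ell^1}\les\|g\|_{\F L^{s,r}}$. Next, $\jb{m+n}^\rho\les\jb n^\rho+\jb m^s\jb n^{\rho-s}$. With $\frac1p=\frac12+\frac1{r'}$, Young's and H\"older's inequalities yield
\[
\|gf\|_{H^\rho}\les\|\widehat g\|_{\ell^1}\|f\|_{H^\rho}+\|g\|_{\F L^{s,r}}\|\jb n^{\rho-s}\widehat f\|_{\ell^p}
\les\|g\|_{\F L^{s,r}}\|f\|_{H^\rho}.\qedhere
\]
\end{proof}

Thus, under the hypotheses of Theorem~\ref{lwp:add} or of Theorem~\ref{lwp:mult}, we have for $0\le\rho\le s$
\begin{equation}\label{G}
\sum_j\|G_j(f)\|_{H^\rho}^2\les1+\|f\|_{H^\rho}^2,\qquad
\sum_j\|G_j(f)-G_j(\tilde f)\|_{H^\rho}^2\les\|f-\tilde f\|_{H^\rho}^2.
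\end{equation}

\section{Local well-posedness}\label{sect:LWP}

We shall restart the equation at bounded stopping times $\tau$ in the usual way. The processes $B_j(\tau+t)-B_j(\tau)$ are independent Brownian motions for the filtration $\{\A_{\tau+t}\}_{t\ge0}$. If $u$ is a solution on $[0,T]$ and $\tau\le T$, the group property of $S$ shows that $u(\tau+\cdot)$ solves the shifted problem on $[0,T-\tau]$ with datum $u(\tau)$, and its norm is at most $\|u\|_T$. Conversely, a solution on $[0,\tau]$ followed by a solution of the shifted problem is again a solution. Indeed, its path is continuous, and it is almost everywhere the sum of two extensions by zero, which lie in $X^{s,b}$ by Lemma~\ref{linear}(i).

\subsection{SNLS with additive noise}

\begin{proof}[Proof of Theorem~\ref{lwp:add}]
Take $\sigma=s$ and $\eps=0$. Let $R=\|u_0\|_{H^s}+2$ and
\[
T=cR^{-(2k+1)/\theta}\wedge\inf\{t\in[0,1]:\|\Psi\|_t\ge1\},
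\]
where $c\in(0,1]$ is a small constant. By Lemma~\ref{stoch}, $T$ is an almost surely positive stopping time. By \eqref{nonlin}, for almost every $\omega$ the map $\Lambda$ is a contraction of the closed ball of radius $R$ in $Z^s_T$. Its fixed point is the limit of the Picard iterates, which are adapted, so it is a solution.

Two solutions satisfy $u-v=\pm i(D(u)-D(v))$. By \eqref{nonlin}, they coincide on an interval whose length depends only on an upper bound for their norms. Repeating this finitely many times, path by path, proves uniqueness.
\end{proof}

\subsection{SNLS with multiplicative noise}

The only property of the noise used in this subsection is \eqref{G}, so the results apply to additive noise as well. With Section~\ref{sect:GWP} in mind, we allow the datum $u_0$, the parameter $\eps\in[0,1]$ and a radius $R\ge1$ to be $\A_0$-measurable random variables. Set
\[
\delta(R)=c_0R^{-(2k+1)/\theta}.
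\]

\begin{lemma}\label{contraction}
If the constant $c_0\in(0,1]$ is small enough, the following holds. Let $T\le\delta(R)$ be a stopping time, and let $u,v$ be adapted processes with paths in $Z^s_T$ such that $\|u\|_T,\|v\|_T\le R$ almost surely. Then
\[
\EE_0\|\Lambda u-S(t)u_0\|_T^2\le\tfrac1{12},\qquad
\EE_0\|\Lambda u-\Lambda v\|_T^2\le\tfrac1{12}\,\EE_0\|u-v\|_T^2.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(R)$. We use \eqref{nonlin}, together with Lemma~\ref{stoch} and \eqref{G} for $\rho=\sigma$ and $\rho=s$. The two left-hand sides are bounded by constant multiples of
\[
\delta^{2\theta}R^{4k+2}+\delta R^2\qquad\text{and}\qquad
(\delta^{2\theta}R^{4k}+\delta)\,\EE_0\|u-v\|_T^2,
\]
respectively. Since $\delta\le\delta^{2\theta}$ and $\delta^{2\theta}R^{4k+2}=c_0^{2\theta}$, the lemma follows.
\end{proof}

\begin{proposition}[Stopped Picard iteration]\label{picard}
Let $u_0$ be an $\A_0$-measurable $H^s$-valued random variable. Put $R=\|u_0\|_{H^\sigma}+2$ and $\eps=(1+\|u_0\|_{H^s})^{-1}$. There are a stopping time $T$ and a solution $u$ on $[0,T]$ such that, almost surely,
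\[
0<T\le\delta(R),\qquad\|u\|_T\le R,\qquad\PP_0\big(T=\delta(R)\big)\ge\tfrac12.
\]
\end{proposition}

\begin{proof}
On $[0,1]$, define $u^{(0)}=S(t)u_0$ and $u^{(m)}=\Lambda u^{(m-1)}$. By Sections~\ref{sect:Xsb} and \ref{sect:stoch}, these processes are adapted and have paths in $Z^s_1$. Hence
\[
y_m(t):=\|u^{(m)}-u^{(m-1)}\|_t
\]
is adapted, continuous and non-decreasing, with $y_m(0)=0$. Define positive stopping times by
\[
\tau_0=\delta(R),\qquad\tau_m=\tau_{m-1}\wedge\inf\{t\in[0,1]:y_m(t)\ge2^{-m}\}.
\]
Our choice of $\eps$ gives $\|u^{(0)}\|_1\le R-1$. Since $y_m(\tau_m)\le2^{-m}$, we have $\|u^{(l)}\|_{\tau_m}\le R$ for all $l\le m$. Lemma~\ref{contraction} therefore gives $\EE_0\,y_1(\tau_0)^2\le\frac1{12}$ and
\[
\EE_0\,y_{m+1}(\tau_m)^2\le\tfrac1{12}\,\EE_0\,y_m(\tau_m)^2\le\tfrac1{12}\,\EE_0\,y_m(\tau_{m-1})^2.
\]
Thus $\EE_0\,y_m(\tau_{m-1})^2\le12^{-m}$, and by Chebyshev's inequality
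\[
\PP_0(\tau_m<\tau_{m-1})\le\PP_0\big(y_m(\tau_{m-1})\ge2^{-m}\big)\le3^{-m}.
\]
By the Borel--Cantelli lemma, the sequence $\tau_m$ is almost surely constant from some index on. So the stopping time $T=\lim\tau_m$ is positive. Moreover, $\PP_0(T<\tau_0)\le\sum_{m\ge1}3^{-m}=\frac12$.

As $y_m(T)\le2^{-m}$ for all $m$, the iterates converge in $Z^s_T$, path by path. The limit satisfies $\|u\|_T\le R$ and $\|u-u^{(m)}\|_T\le2^{-m}$, and $u(\cdot\wedge T)$ is adapted. By Lemma~\ref{contraction} again, $\EE_0\|\Lambda u-u^{(m+1)}\|_T^2\le4^{-m}$. Letting $m\to\infty$, we get $u=\Lambda u$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lwp:mult}]
Proposition~\ref{picard} with $\sigma=s$ gives a solution with $T\le1$ and $\|u\|_{Z^s_T}\le\|u_0\|_{H^s}+2$. By Lemma~\ref{linear}(i), it satisfies \eqref{class}, even with $L^\infty(\Omega)$ in place of $L^2(\Omega)$.

For uniqueness, let $u,v$ be two solutions with datum $u_0$ on any common interval $[0,T]$. Take $\eps=0$, a number $R>\|u_0\|_{H^s}+1$, and
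\[
T^R=T\wedge\inf\{t\le T:\max(\|u\|_t,\|v\|_t)\ge R\}.
\]
Suppose that $u=v$ up to $\tau=(m\delta(R))\wedge T^R$, which is true for $m=0$. Restart at $\tau$ and apply Lemma~\ref{contraction} up to the time $T'=(T^R-\tau)\wedge\delta(R)$. The bounded random variable $Y=\|(u-v)(\tau+\cdot)\|_{T'}^2$ satisfies $\EE Y\le\frac1{12}\EE Y$, so it vanishes. Hence $u=v$ up to $((m+1)\delta(R))\wedge T^R$, and by induction up to $T^R$. Almost surely $T^R=T$ for large $R$.
\end{proof}

\section{Global well-posedness}\label{sect:GWP}

We treat the two kinds of noise together. The mass and the defocusing energy are
\[
M(f)=\frac12\int_{\T^d}|f|^2\,dx,\qquad
E(f)=\int_{\T^d}\Big(\frac12|\nabla f|^2+\frac1{2k+2}|f|^{2k+2}\Big)dx.
\]
In case (i) of Theorem~\ref{gwp:add}, let $\sigma=0$ and $V=1+M$. In case (ii), let $\sigma=1$ and $V=1+M+E$. In the latter case $d\le2$ or $(d,k)=(3,1)$, so that
\begin{equation}\label{sobolev}
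H^1(\T^d)\subset L^{4k+2}(\T^d)\subset L^{2k+2}(\T^d).
\end{equation}
In both cases $V$ is a continuous polynomial on the real Hilbert space $H^\sigma$, and $V(f)\ge\frac12\|f\|_{H^\sigma}^2$.

\begin{proposition}\label{apriori}
There is a constant $C$ such that every solution on an interval $[0,T]$, with deterministic datum $u_0\in H^s$, satisfies
\[
\EE\,V(u(t\wedge T))\le e^{Ct}V(u_0),\qquad t\ge0.
\]
\end{proposition}

\begin{proof}
We first bound the It\^o correction:
\begin{equation}\label{correction}
\sum_j\big|V''(f)[iG_j(f),iG_j(f)]\big|\les V(f).
\end{equation}
In case (i) this is \eqref{G}. In case (ii), we have
\[
|V''(f)[h,h]|\les\|h\|_{H^1}^2+\|f\|_{L^{2k+2}}^{2k}\|h\|_{L^{2k+2}}^2,\qquad
\sum_j\|G_j(f)\|_{L^{2k+2}}^2\les1+\|f\|_{L^{2k+2}}^2.
\]
The second bound follows from \eqref{sobolev} for additive noise, and from $\sum_j\|g_j\|_{L^\infty}^2<\infty$ (Lemma~\ref{multiplier}) for multiplicative noise. Together with \eqref{G}, these bounds give \eqref{correction}.

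By stopping when $\|u\|_{Z^\sigma_t}$ reaches a large level $L$ and using Fatou's lemma as $L\to\infty$, we may assume that $\|u\|_{Z^\sigma_T}\le L$. Put $u_N=P_Nu$ and
\[
A_N=P_N\big(-\Delta u_N\pm\N(u_N)\big),\qquad\RR_N=\N(u)-\N(u_N).
\]
Projecting \eqref{mild}, we see that $u_N$ is a finite-dimensional It\^o process on $[0,T]$, with
\[
du_N=iA_N\,dt\pm iP_N\RR_N\,dt-i\sum_jP_NG_j(u)\,dB_j.
\]
Write $(f,h)=\operatorname{Re}\int f\overline h\,dx$. The term $iA_N$ does not contribute to the differential of $V$. Indeed, $M'(u_N)[iA_N]=(u_N,iA_N)=0$, and in case (ii) also $E'(u_N)[iA_N]=(A_N,iA_N)=0$. The martingale term in It\^o's formula has mean zero, by \eqref{G} and the bound on $u$. Hence, for $\tau=t\wedge T$,
\begin{equation}\label{ito}
\begin{aligned}
\EE\,V(u_N(\tau))={}&V(P_Nu_0)\pm\EE\int_0^\tau V'(u_N)[iP_N\RR_N]\,dt'\\
&+\frac12\,\EE\int_0^\tau\sum_jV''(u_N)[iP_NG_j(u),iP_NG_j(u)]\,dt'.
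\end{aligned}
\end{equation}

The first integrand is $((1-\Delta)^\sigma u_N,i\RR_N)$, plus $(\N(u_N),iP_N\RR_N)$ in case (ii). Let $U=\one_{[0,\tau]}u$. By Lemma~\ref{linear}(i), $\|U\|_{X^{\sigma,a}}$ is bounded in terms of $L$ and $t$. Duality and Lemma~\ref{multilin} give
\begin{align*}
\Big|\int_0^\tau\big((1-\Delta)^\sigma u_N,i\RR_N\big)\,dt'\Big|
&\les\|U\|_{X^{\sigma,a}}\|\N(U)-\N(P_NU)\|_{X^{\sigma,-a}}\\
&\les\|U\|_{X^{\sigma,a}}^{2k+1}\|U-P_NU\|_{X^{\sigma,a}}.
\end{align*}
In case (ii), H\"older's inequality and \eqref{sobolev} give
\[
\int_0^\tau\big|(\N(u_N),iP_N\RR_N)\big|\,dt'\les L^{4k+1}\int_0^\tau\|u-u_N\|_{H^1}\,dt'.
\]
Both right-hand sides are bounded uniformly in $N$ and $\omega$, and they tend to $0$ almost surely as $N\to\infty$. The $j$-th term in the last sum of \eqref{ito} converges to $V''(u)[iG_j(u),iG_j(u)]$ and is bounded by $C_L\|G_j(u)\|_{H^\sigma}^2$. By dominated convergence and \eqref{correction},
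\[
\EE\,V(u(t\wedge T))\le V(u_0)+C\int_0^t\EE\,V(u(t'\wedge T))\,dt',
\]
where $C$ does not depend on $L$. Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{gwp:add} and \ref{gwp:mult}]
Start from $T_0=0$ and apply Proposition~\ref{picard} repeatedly, restarting each time at the end of the previous interval. This produces stopping times $T_m$ with $0<T_{m+1}-T_m\le1$, and an $H^s$-valued process $u$ that is a solution on each $[0,T_m]$. By uniqueness, it is enough to show that $T_m\to\infty$ almost surely.

Fix $t,L>0$ and consider the events
\[
\Omega_m=\{T_m\le t,\ \|u(T_m)\|_{H^\sigma}\le L\}\in\A_{T_m}.
\]
On $\Omega_m$, Proposition~\ref{picard} shows that $T_{m+1}-T_m\ge\delta(L+2)$ with probability at least $\frac12$, conditionally on $\A_{T_m}$. Therefore
\[
\frac{\delta(L+2)}2\sum_m\PP(\Omega_m)\le\EE\sum_m\one_{\{T_m\le t\}}(T_{m+1}-T_m)\le t+1,
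\]
and so $\PP(\Omega_m)\to0$. By Proposition~\ref{apriori} and Chebyshev's inequality,
\[
\PP(T_m\le t)\le\PP(\Omega_m)+\PP\big(\|u(t\wedge T_m)\|_{H^\sigma}>L\big)
\le\PP(\Omega_m)+\frac{2e^{Ct}V(u_0)}{L^2}.
\]
Let $m\to\infty$ and then $L\to\infty$. We obtain $\PP(\sup_mT_m\le t)=0$ for every $t$, as required.
\end{proof}

\end{document}
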